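# A short proof of global existence for the strong-slip lubrication system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitavtsev, Laurençot and Niethammer proved that the one-dimensional strong-slip thin-film system has global weak solutions for positive $H^1$ heights and $L^2$ velocities. We give an elementary proof of their theorem. We expand the height in cosines and the flux in sines, and project the momentum equation after dividing it by the height. The resulting ODE satisfies both the energy identity and the Bresch–Desjardins entropy identity exactly. No regularization and no existence theorem for a PDE are needed. We also prove uniqueness and recover the limiting results of the original paper.

## 1. Introduction

### The theorem

For $x\in(0,1)$ and $t>0$, consider

$$
\begin{aligned}
&h_t+(hu)_x=0,\\
&R\big((hu)_t+(hu^2)_x\big)=\mu(hu_x)_x-hp_x-\kappa u,\\
&p=\Pi(h)-\sigma h_{xx},\qquad \Pi(h)=h^{-3}-\alpha h^{-4},
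\end{aligned}\tag{1}
$$

with $u=h_x=0$ at $x=0,1$. In the notation of [KLN], $R=\mathrm{Re}$, $\mu=4\nu$ and $\kappa=1/\beta$, where $\beta$ is the slip length.

We write $\int$ for the integral over $(0,1)$ and $\iint$ for the integral over $(0,1)\times(0,\infty)$. The norm of $L^2(0,1)$ is $\|\cdot\|$, and $Q_T=(0,1)\times(0,T)$. We often use that $\|f\|_\infty\le\|f_x\|$ when $f$ vanishes somewhere in $[0,1]$.

A *global weak solution* with data $(h_0,u_0)$ is a pair $(h,u)$ with $h>0$ such that, for every $T$,

$$
h,\ 1/h\in L^\infty(Q_T),\qquad h_x,\ u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0),\tag{2}
$$

and such that

$$
\iint(h\psi_t+hu\psi_x)+\int h_0\psi(\cdot,0)=0,\tag{3}
$$

$$
\begin{aligned}
&R\iint(hu\phi_t+hu^2\phi_x)+R\int h_0u_0\phi(\cdot,0)\\
&\qquad=\iint\big(\mu hu_x\phi_x+\sigma h_{xx}(h\phi)_x-\Pi_1(h)\phi_x+\kappa u\phi\big)
\end{aligned}\tag{4}
$$

for all $\psi\in C_c^\infty([0,1]\times[0,\infty))$ and $\phi\in C_c^\infty((0,1)\times[0,\infty))$. Here $\Pi_1'(s)=s\Pi'(s)$.

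This is Definition 3.1 of [KLN], with the boundary conditions made explicit. The conditions listed there on $\sqrt h$, $h^{-3/2}$, $\sqrt h\,u$ and $\sqrt h\,u_x$ follow from (2) and the chain rule.

Let $U(s)=\frac{\alpha}{3s^3}-\frac1{2s^2}$, so that $U'=\Pi$. Set

$$
F=\int\Big(U(h)+\frac\sigma2h_x^2\Big),\qquad w=Ru+\mu\frac{h_x}h .
$$

The energy and the Bresch–Desjardins (BD) entropy are

$$
E=\frac R2\int hu^2+F,\qquad S=\int\Big(\frac12hw^2+\kappa\mu(h-\log h)\Big)+RF .
$$

**Theorem 1** ([KLN, Theorem 3.3 and Remark 3.4]). *Let $R,\mu,\sigma,\alpha>0$ and $\kappa\ge0$. Let $h_0\in H^1(0,1)$ be positive on $[0,1]$, and let $u_0\in L^2(0,1)$. Then (1) has a global weak solution. For every $t\ge0$ it satisfies*

$$
E(t)+\int_0^t\!\!\int(\mu hu_x^2+\kappa u^2)\le E(0),\tag{5}
$$

$$
S(t)+\int_0^t\!\!\int\big(R\kappa u^2+\mu\sigma h_{xx}^2+\mu\Pi'(h)h_x^2\big)\le S(0).\tag{6}
$$

*Moreover, with $C$ independent of $t$, $T$ and $\kappa$,*

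$$
\begin{gathered}
C^{-1}\le h\le C,\qquad \|h_x(t)\|+\|u(t)\|\le C,\\
\int_0^\infty\big(\|u_x\|^2+\kappa\|u\|^2\big)dt\le C,\qquad
\int_0^T\|h_{xx}\|^2dt\le C(1+\kappa+T).
\end{gathered}\tag{7}
$$

### Previous work

The entropy comes from [BD03, BDL]. The formal energy and entropy identities for (1) are in [KLN]. So is the deduction of a positive lower bound on $h$ from the energy; compare [BGW]. The remaining difficulty is to construct approximate solutions that retain both estimates.

Following [BD06], the proof in [KLN] has four parts.

1. It adds $\varepsilon h\,\partial_x^7h-\varepsilon^2\partial_x^4u$ to the momentum equation, with three more boundary conditions at each endpoint.
2. It obtains local classical solutions of this system by reference to the arguments of [BD06].
3. It estimates the error $\varepsilon^2\int u_{xx}\,\partial_x^3\log h$ that the regularization creates in the entropy balance.
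4. It removes the regularization using bounds in $L^2(0,T;H^{-3})$ and Simon's compactness theorem.

Later work on one-dimensional Navier–Stokes–Korteweg systems treats other constitutive laws, on the line or the torus, and in some cases allows vacuum [GL, ABS, P]. For example, [ABS] approximates by global smooth solutions of a system with modified viscosity and capillarity. Galerkin methods appear in multidimensional constructions [BDZ, BVY], where they are combined with several regularizations. I know of no earlier simplification of the proof of Theorem 1.

Two discretizations are closer to the present argument. Egger [E] uses density and mass flux as Galerkin unknowns and divides the momentum equation by the density. This preserves the energy identity, and we use the same device. His model has no capillarity and his densities are piecewise constant. Karafyllis and Papageorgiou [KP] prove existence for one-dimensional Navier–Stokes equations without capillarity, using a particle scheme that retains the decay of the energy and of a modified energy.

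### What is new

After division by $h$, the multipliers that produce the energy and the BD entropy are

$$
m=hu\qquad\text{and}\qquad hw=Rm+\mu h_x .
$$

Both are **linear in $(h,m)$**. If $h$ is a cosine polynomial and $m$ is a sine polynomial of the same degree, both multipliers are admissible Galerkin test functions. Both identities therefore hold exactly in finite dimensions.

To my knowledge, this observation about the BD entropy and the resulting proof are new. Parts 1–3 above are replaced by an application of the Picard–Lindelöf theorem. Part 4 reduces to Arzelà–Ascoli for Fourier coefficients and weak compactness in $L^2$.

Section 2 is the entire proof, including all a priori estimates. It uses no result from the cited papers. Section 3 is not needed for Theorem 1. It proves uniqueness, which is not in [KLN], and derives the limiting results of that paper.

## 2. Proof of Theorem 1

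### Step 1. An ordinary differential equation

Put $e_k=\sin k\pi x$ and

$$
V_n=\operatorname{span}\{e_1,\dots,e_n\},\qquad W_n=\operatorname{span}\{1,\cos\pi x,\dots,\cos n\pi x\}.
$$

Differentiation maps each space into the other. Given the continuity equation, the momentum equation divided by $h$ reads $G=0$, where

$$
G=R(u_t+uu_x)-\mu\frac{(hu_x)_x}h+p_x+\kappa\frac uh .
$$

We seek a positive $h(t)\in W_n$ and $m(t)\in V_n$ such that, with $u=m/h$,

$$
h_t+m_x=0,\qquad \int G\chi=0\quad\text{for all }\chi\in V_n .\tag{8}
$$

Since $u_t=m_t/h+mm_x/h^2$, the second equation prescribes $\int m_t\chi/h$ as a smooth function of $(h,m)$. The matrix $\big(\int e_je_k/h\big)_{j,k}$ is positive definite. Thus (8) is a smooth ODE on the open subset $\{\min h>0\}$ of $W_n\times V_n$.

As initial data, take the $n$-th cosine partial sum of $h_0$ and the $n$-th sine partial sum of $h_0u_0$. The derivative of the former is the sine partial sum of $h_0'$. Hence $h_n(0)\to h_0$ in $H^1$ and uniformly. It follows that $h_n(0)>0$ for large $n$, that $u_n(0)\to u_0$ in $L^2$, and that the initial energies and entropies converge.

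The Picard–Lindelöf theorem gives a maximal solution, smooth in $(x,t)$. Its mass $\int h$ is constant and equals $M=\int h_0$. We omit the index $n$ until we pass to the limit.

### Step 2. Two exact identities

Let $D=\partial_t+u\partial_x$. The continuity equation holds pointwise, and $u$, $m$ and $h_x$ vanish at $x=0,1$. Therefore, for smooth $f$,

$$
\frac d{dt}\int hf=\int h\,Df,\qquad \frac{dF}{dt}=\int ph_t=\int mp_x .
$$

Choosing $\chi=m$ in (8) gives

$$
\frac{dE}{dt}+\int(\mu hu_x^2+\kappa u^2)=0 .
$$

The continuity equation also says that $D\log h=-u_x$. Differentiating this in $x$, and integrating it in $x$, give respectively

$$
D\Big(\frac{h_x}h\Big)=-\frac{(hu_x)_x}h,\qquad \int u\frac{h_x}h=\frac d{dt}\int(h-\log h).
$$

In particular, $G=Dw+p_x+\kappa u/h$. Choosing $\chi=hw=Rm+\mu h_x\in V_n$ in (8) now gives

$$
\frac{dS}{dt}+R\kappa\int u^2+\mu\int h_xp_x=0 .
$$

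Finally, $\int h_xp_x=\int(\sigma h_{xx}^2+\Pi'(h)h_x^2)$. So the Galerkin solution satisfies (5) and (6) with equality.

### Step 3. Uniform bounds

Since $U(s)\ge\frac{\alpha}{6s^3}-\frac2{3\alpha^2}$, the energy identity bounds $\|h_x\|$, $\|h^{-3/2}\|$ and $\|\sqrt h\,u\|$ independently of $n$, $t$ and $\kappa$. At each time $h$ takes the value $M$ somewhere, so

$$
h\le M+\|h_x\|,\qquad h^{-1/2}\le M^{-1/2}+\tfrac12\|h^{-3/2}\|\,\|h_x\| .
$$

Thus $C^{-1}\le h\le C$, and (5) gives every bound in (7) except the last. The last follows from (6), because

$$
S(t)\ge RF\ge-C,\qquad S(0)\le C(1+\kappa),\qquad \int|\Pi'(h)|h_x^2\le C .
$$

The pair $(h,m)$ stays in a compact subset of the domain of the ODE. Hence it exists for all $t\ge0$.

### Step 4. Compactness

We use an elementary form of the Aubin–Lions argument.

**Lemma.** *Let $(f_n)$ be a sequence of functions on $Q_T$.*

*(a) If $(f_n)$ is bounded in $L^2(0,T;H_0^1)$ and each fixed sine coefficient is bounded in $H^1(0,T)$, then a subsequence converges in $L^2(Q_T)$.*

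*(b) If $(f_n)$ is bounded in $L^\infty(0,T;H^1)$ and each fixed cosine coefficient is bounded in $H^1(0,T)$, then a subsequence converges uniformly.*

*In both cases each coefficient converges uniformly on $[0,T]$ along the subsequence.*

*Proof.* By Arzelà–Ascoli and a diagonal argument, all coefficients converge uniformly along a subsequence. It remains to bound the tail of the Fourier series beyond mode $K$. In case (a), its $L^2(0,1)$ norm is at most $K^{-1}\|\partial_xf_n\|$, by Parseval. In case (b), its supremum is at most $K^{-1/2}\|\partial_xf_n\|$, by Parseval and Cauchy–Schwarz. ∎

Write $G=Ru_t-A_x-B$, where

$$
A=\mu u_x-\frac R2u^2-p,\qquad B=\frac{\mu h_xu_x-\kappa u}h .
$$

By (7) and $\|u^2\|\le\|u\|\|u_x\|$, the function $A$ is bounded in $L^2(Q_T)$ and $B$ is bounded in $L^2(0,T;L^1)$. For $n\ge k$, (8) gives

$$
\frac d{dt}\int h\cos k\pi x=-k\pi\int hu\,e_k,\qquad R\frac d{dt}\int ue_k=\int(Be_k-Ae_k').\tag{9}
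$$

For fixed $k$, both right sides are bounded in $L^2(0,T)$. Also $\int h_xe_k=-k\pi\int h\cos k\pi x$.

So part (b) of the lemma applies to $h_n$, and part (a) applies to $u_n$ and $\partial_xh_n$. Along a subsequence, for every $T$:

- $h_n\to h$ uniformly on $\overline{Q_T}$;
- $u_n\to u$ and $\partial_xh_n\to h_x$ strongly in $L^2(Q_T)$ and weakly in $L^2(0,T;H^1_0)$;
- $u_n(t)\rightharpoonup u(t)$ and $\partial_xh_n(t)\rightharpoonup h_x(t)$ in $L^2$ for every $t$, since these sequences are bounded and their coefficients converge.

The limit satisfies (2) and (7). It satisfies (5) and (6) by weak lower semicontinuity. The term $\Pi'(h_n)(\partial_xh_n)^2$, which has no sign, converges in $L^1(Q_T)$.

### Step 5. The limit equations

Equation (3) passes to the limit directly. Moreover, $A_n\rightharpoonup A$ and $B_n\rightharpoonup B$ in $L^1(Q_T)$. Indeed, $u_n^2\to u^2$ in $L^1$, and in the product $(\partial_xh_n/h_n)\,\partial_xu_n$ the first factor converges strongly in $L^2$ and the second weakly.

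Let $\chi\in C_c^\infty((0,1)\times[0,\infty))$. Its sine partial sums converge to it uniformly, together with their first derivatives. Use the $n$-th partial sum in (8), integrate by parts in $x$ and $t$, and let $n\to\infty$. This gives

$$
\iint(Ru\chi_t-A\chi_x+B\chi)+R\int u_0\chi(\cdot,0)=0.\tag{10}
$$

It remains to multiply back by $h$. Since $h_t=-(hu)_x\in L^2(Q_T)$, we have $h\in H^1(Q_T)\cap C(\overline{Q_T})$. So $h$ is a limit of smooth functions both uniformly and in $H^1(Q_T)$. As $u,A\in L^2(Q_T)$ and $B\in L^1(Q_T)$, we may take $\chi=h\phi$ in (10). The integrand becomes

$$
Rhu\phi_t+R\Big(\frac{u^2}2(h\phi)_x-u(hu)_x\phi\Big)-\mu hu_x\phi_x+p\,(h\phi)_x-\kappa u\phi .
$$

Integration by parts gives

$$
\int\Big(\frac{u^2}2(h\phi)_x-u(hu)_x\phi\Big)=\int hu^2\phi_x,\qquad \int\Pi(h)(h\phi)_x=\int\Pi_1(h)\phi_x .
$$

Thus (10) becomes (4), and Theorem 1 is proved. ∎

## 3. Complements

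### 3.1 Uniqueness

**Theorem 2.** *Under the assumptions of Theorem 1, there is only one solution of (2)–(4).*

Consequently the whole Galerkin sequence converges, and its limit is the solution constructed in [KLN].

*Proof.* Fix $T$. For any weak solution, (2) and (3) give $h\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1)\subset C(\overline{Q_T})$ and $h(0)=h_0$. Taking $\phi=\chi/h$ in (4) reverses Step 5. Hence $Ru_t=A_x+B$ in $L^2(0,T;H^{-1})$ and $u(0)=u_0$.

In particular, $u$ and $h_x$ belong to $L^2(0,T;H_0^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$. Together with $h_t\in L^2(Q_T)$, this justifies the product rules below by mollification in time.

Let $(h_i,u_i)$, $i=1,2$, be two solutions with the same data. Put $\eta=h_1-h_2$, $v=u_1-u_2$, and

$$
N=\|v\|+\|\eta_x\|,\qquad Z=\|v_x\|+\|\eta_{xx}\|,\qquad a=1+\sum_{i=1}^2\big(\|u_{i,x}\|+\|h_{i,xx}\|\big).
$$

Then $a\in L^2(0,T)$ and $\|u_i\|_\infty+\|h_{i,x}\|_\infty+\|h_{i,t}\|\le Ca$. Since $\eta$ has mean zero, $\|\eta\|_\infty\le N\le Z$.

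Subtracting the equations gives

$$
\eta_t=-h_1v_x+f,\qquad Rv_t=(\mu v_x+\sigma\eta_{xx}+g)_x+\mu\frac{h_{1,x}}{h_1}v_x+b,
$$

where

$$
\begin{aligned}
f&=-h_{1,x}v-(\eta u_2)_x,\\
g&=-\tfrac R2(u_1+u_2)v-\Pi(h_1)+\Pi(h_2),\\
b&=\mu u_{2,x}\Big(\frac{h_{1,x}}{h_1}-\frac{h_{2,x}}{h_2}\Big)-\kappa\Big(\frac{u_1}{h_1}-\frac{u_2}{h_2}\Big).
\end{aligned}
$$

By (2), $\|f\|+\|g\|+\|b\|_{L^1}\le CaN$.

Both $\chi=h_1v$ and $\chi=\eta_x$ lie in $H_0^1$ and satisfy $\|\chi\|\le CN$ and $\|\chi\|_\infty\le\|\chi_x\|\le CZ$. For these two test functions,

$$
R\langle v_t,\chi\rangle=-\int(\mu v_x+\sigma\eta_{xx})\chi_x+O(aNZ).
$$

Using also $\|h_{1,x}v\|\le CaN$ and $|\int h_{1,t}v^2|\le CaNZ$, we obtain

$$
\frac d{dt}\,\frac12\int(Rh_1v^2+\sigma\eta_x^2)=-\mu\int h_1v_x^2+O(aNZ),
$$

$$
\frac d{dt}\,R\int v\eta_x=-\sigma\|\eta_{xx}\|^2-\mu\int v_x\eta_{xx}+R\int h_1v_x^2+O(aNZ).
$$

In the first identity, the two terms $\pm\sigma\int h_1v_x\eta_{xx}$ have cancelled.

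For small fixed $\delta>0$, the functional

$$
L=\frac12\int(Rh_1v^2+\sigma\eta_x^2)+\delta R\int v\eta_x
$$

is comparable to $N^2$. By Young's inequality it satisfies, for some $c>0$,

$$
L'\le-cZ^2+CaNZ\le Ca^2L .
$$

Since $L(0)=0$ and $a^2$ is integrable, Gronwall's lemma gives $L=0$. ∎

### 3.2 The limiting models

The next statement recovers the limits in Sections 4 and 5 of [KLN], including existence for $\sigma=0$. The estimates follow that paper, and the compactness comes from the lemma above.

**Proposition 3.** *Fix $\mu$, $\alpha$, $h_0$ and $u_0$ as in Theorem 1.*

*(i) Let $(R_j,\sigma_j,\kappa_j)\to(R,\sigma,\kappa)\in[0,\infty)^3$, with $R_j,\sigma_j>0$ and $\kappa_j\ge0$. Along a subsequence, the corresponding solutions satisfy $h_j\to h$ uniformly on $Q_T$ and $u_j\rightharpoonup u$ in $L^2(0,T;H_0^1)$, for every $T$. The limit satisfies (2)–(4) with the limiting parameters. In (2), the condition $h_x\in L^2(0,T;H_0^1)$ is omitted if $\sigma=0$, and $u\in L^\infty(0,T;L^2)$ is omitted if $R=0$.*

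*(ii) Fix $R,\sigma>0$ and let $\kappa\to\infty$. Rescale the corresponding solutions by*

$$
\tilde h(x,t)=h_\kappa(x,\kappa t),\qquad \tilde u(x,t)=\kappa u_\kappa(x,\kappa t).
$$

*Along a subsequence, for every $T$, $\tilde h\to h$ uniformly on $Q_T$ and in $L^2(0,T;H^1)$, and $\tilde u\rightharpoonup u$ in $L^2(Q_T)$. The limit satisfies $h>0$, $h_x\in L^2(0,T;H_0^1)$, and (3) with $u=h(\sigma h_{xx}-\Pi(h))_x$. It is thus a weak solution of the intermediate-slip equation*

$$
h_t=-\big(h^2(\sigma h_{xx}-\Pi(h))_x\big)_x .
$$

*Proof.* (i) The initial energies and entropies are bounded in $j$. So (5) bounds $R_j\int h_ju_j^2$, $\|h_j^{-3/2}\|$ and $\iint h_ju_{j,x}^2$.

Put $y=\int h_{j,x}^2/h_j$. The definition of $w$ gives $\mu^2y\le4S+C$. Also $-\Pi'(s)\le C/s$ for all $s>0$. Hence (6) yields

$$
y(t)+\sigma_j\int_0^t\|h_{j,xx}\|^2\le C+C\int_0^ty .
$$

Gronwall's lemma bounds the left side on $[0,T]$. Moreover,

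$$
\int\big|(\sqrt{h_j})_x\big|\le\tfrac12\sqrt y,\qquad \int\big|(1/h_j)_x\big|\le\sqrt y\,\|h_j^{-3/2}\| .
$$

Since $h_j$ takes the value $M$, it follows that $h_j$, $1/h_j$ and $\|h_{j,x}\|$ are bounded on $[0,T]$. Then $u_j$ and $h_ju_j$ are bounded in $L^2(0,T;H_0^1)$.

The first identity in (9) follows from (3), so part (b) of the lemma gives uniform convergence of a subsequence of $(h_j)$. Only the capillary and inertial terms of (4) need further comment.

- If $\sigma=0$, the capillary term is $O(\sqrt{\sigma_j})$. If $\sigma>0$, part (a) gives strong $L^2$ convergence of $h_{j,x}$, while $h_{j,xx}$ converges weakly.
- If $R=0$, the inertial terms are $O(R_j)$. If $R>0$, take $\phi=\theta(t)e_k(x)$ with $\theta\in C_c^\infty(0,T)$ in (4), which is allowed by density. This bounds each sine coefficient of $h_ju_j$ in $H^1(0,T)$, and part (a) gives strong $L^2$ convergence of $h_ju_j$.

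In every case we can pass to the limit in (3) and (4).

(ii) For $\kappa\ge1$, the bounds (7) give $C^{-1}\le\tilde h\le C$, $\|\tilde h_x\|\le C$, and

$$
\iint\tilde u^2\le C,\qquad \iint\tilde u_x^2\le C\kappa,\qquad \int_0^T\|\tilde h_{xx}\|^2\le C(1+T).
$$

The rescaled pair satisfies (3) and (4) with $(R,\mu,\kappa,u_0)$ replaced by $(R/\kappa^2,\mu/\kappa,1,\kappa u_0)$. The first identity in (9), the lemma and weak compactness give the stated convergences, as well as $\tilde h_x\rightharpoonup h_x$ in $L^2(0,T;H_0^1)$.

The left side of (4) is $O(\kappa^{-1})$ and the viscous term is $O(\kappa^{-1/2})$. In the limit,

$$
\iint\big(u\phi-p\,(h\phi)_x\big)=0 .
$$

By density this holds for $\phi\in L^2(0,T;H_0^1)$. Taking $\phi=\chi/h$ gives $p_x=-u/h\in L^2(Q_T)$, as claimed. ∎
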